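\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\allowdisplaybreaks

\begin{document}

\title{Mather's $\beta$-function for Birkhoff billiards, computed by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sorrentino expressed the Taylor coefficients at zero of Mather's $\beta$-function of a convex billiard, up to order nine, in terms of the curvature of the boundary, and did the same for the $\alpha$-function. We give a short proof of his theorem. It uses no caustics, KAM theory or normal forms, and every computation can be followed by hand. An elementary comparison argument reduces the problem to a minimization in one real variable. The data for this minimization come from a linear differential equation of third order satisfied by the chords of the table.
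\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the formulae of Sorrentino \cite{Sor} for the expansion of {\it Mather's $\beta$-function} at the boundary of a Birkhoff billiard. The function $\beta$ encodes the maximal lengths of periodic orbits. Its coefficients at zero are therefore invariants of the marked length spectrum, and they have become a tool in inverse problems (see for instance \cite{Vig}).

Throughout, $\Omega\subset\R^2$ is a bounded strictly convex domain with $C^\infty$ boundary of length $\ell_0$. As usual in this subject, strict convexity means that the curvature $k$ is positive. We write $s$ for the arc-length, a dot for $d/ds$, and $\ell(s,s')$ for the length of the chord with endpoints $s$ and $s'$. If $\theta$ is the angle between this chord and the positive tangent at $s$, then
\begin{equation}\label{gen}
\partial_s\ell(s,s')=-\cos\theta .
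\end{equation}

\medskip
\noindent{\bf 1.1 - Mather's $\beta$ and $\alpha$ functions.}

A {\it configuration} is a real sequence $(s_i)_{i\in\Z}$ with $0\le s_{i+1}-s_i\le\ell_0$. It has {\it rotation number} $\omega$ if $s_i/i\to\omega\ell_0$ as $i\to\pm\infty$. It is {\it minimal} if each finite segment minimizes the action $-\sum\ell(s_i,s_{i+1})$ among the segments with the same endpoints and the same number of steps. Minimal configurations exist for every $\omega\in(0,1)$, they are billiard orbits, and their average action depends only on $\omega$ (see \cite{MF,Sib}). One defines
\[
\beta(\omega)=-\lim_{N\to\infty}\frac1{2N}\sum_{i=-N}^{N-1}\ell(s_i,s_{i+1}),
\qquad
\alpha(c)=\sup_{\omega}\,\big[c\,\omega-\beta(\omega)\big],
\]
where $(s_i)$ is minimal with rotation number $\omega$.

No configuration of rotation number $\omega$ has average action smaller than $\beta(\omega)$. Indeed, fix $\delta>0$, follow the competitor for $|i|\le N$, follow a minimal configuration for $|i|\ge(1+\delta)N$, and interpolate linearly in between. For large $N$ this is a configuration, and the interpolation contributes $O(\delta N)$ to the action. The claim follows from minimality on letting $N\to\infty$ and then $\delta\to0$. We need nothing else from Aubry--Mather theory.

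\medskip
\noindent{\bf 1.2 - Earlier work.}

Marvizi and Melrose \cite{MM} introduced, by means of an interpolating Hamiltonian, a sequence of integral invariants which is algebraically equivalent to the Taylor series of $\beta$. They computed the first two nontrivial ones. The first terms of $\beta$ appear in \cite[Theorem 3.2.5]{Sib}.

The next two invariants were found in \cite{Sor}. Developing a method of Amiran \cite{Am}, that paper expands the curvature of the boundary in terms of the curvature of a caustic and inverts the resulting differential relation, with the help of computer algebra. It then appeals to Lazutkin's KAM theorem \cite{Laz} for the existence of caustics.

Later, Zhang \cite{Zh} obtained the form of the series from a sequence of symplectic changes of variables, and evaluated its first two coefficients. Vig \cite{Vig} determined the term with the highest derivatives in every Marvizi--Melrose invariant. For symplectic and outer billiards, the expansion up to order seven is in \cite{BBN}. We know of no derivation of the full formulae below other than the one in \cite{Sor}.

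\medskip
\noindent{\bf 1.3 - Main result.}

\begin{Teo}[Sorrentino \cite{Sor}]\label{main}
Let $\Omega$ be a strictly convex planar domain with smooth boundary. Set $\I_1=\ell_0$ and
\begin{align*}
\I_3&=\int_0^{\ell_0}k^{2/3}\,ds,\qquad\qquad
\I_5=\int_0^{\ell_0}\Big(9k^{4/3}+\frac{8\dot k^2}{k^{8/3}}\Big)ds,\\
\I_7&=\int_0^{\ell_0}\Big(9k^2+\frac{24\dot k^2}{k^2}+\frac{24\ddot k^2}{k^4}
-\frac{144\dot k^2\ddot k}{k^5}+\frac{176\dot k^4}{k^6}\Big)ds,\\
\I_9&=\int_0^{\ell_0}\Big(\frac{281\,k^{8/3}}{44800}+\frac{281\,\dot k^2}{8400\,k^{4/3}}
+\frac{167\,\ddot k^2}{4200\,k^{10/3}}-\frac{167\,\dot k^2\ddot k}{700\,k^{13/3}}
+\frac{\dddot k^{\,2}}{42\,k^{16/3}}\\
&\qquad\qquad+\frac{559\,\dot k^4}{2100\,k^{16/3}}-\frac{473\,\ddot k^3}{4725\,k^{19/3}}
-\frac{10\,\dddot k\,\dot k\,\ddot k}{21\,k^{19/3}}+\frac{5\,\dddot k\,\dot k^3}{7\,k^{22/3}}\\
&\qquad\qquad+\frac{13142\,\dot k^2\ddot k^2}{4725\,k^{22/3}}
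-\frac{10777\,\dot k^4\ddot k}{1575\,k^{25/3}}+\frac{521897\,\dot k^6}{127575\,k^{28/3}}\Big)ds .
\end{align*}
\begin{itemize}
\item As $\omega\to0^+$, there is an asymptotic expansion $\beta(\omega)\sim\sum_{n\ge0}\beta_n\,\omega^n/n!$. All the even coefficients vanish, and
\begin{gather*}
\beta_1=-\I_1,\qquad \beta_3=\frac{\I_3^3}{4},\qquad \beta_5=-\frac{\I_3^4\,\I_5}{144},\qquad
\beta_7=\frac{\I_3^5\,(14\,\I_5^2-81\,\I_3\I_7)}{25920},\\
\beta_9=-7\,\I_3^6\Big(\I_3^2\I_9-\frac{\I_3\I_5\I_7}{5600}+\frac{7\,\I_5^3}{583200}\Big).
\end{gather*}
\item As $c\to-\ell_0$ from above, there is an asymptotic expansion
\[
(c+\ell_0)^{-3/2}\alpha(c)\sim\sum_{n\ge0}\alpha_n\,(c+\ell_0)^n,
\]
with
\begin{gather*}
\alpha_0=\frac{4\sqrt2}{3\,\I_3^{3/2}},\qquad
\alpha_1=\frac{\sqrt2\,\I_5}{135\,\I_3^{7/2}},\qquad
\alpha_2=\frac{72\,\I_3\I_7+7\,\I_5^2}{56700\sqrt2\;\I_3^{11/2}},\\
\alpha_3=\frac{261273600\,\I_3^2\I_9+21384\,\I_3\I_5\I_7+1001\,\I_5^3}{826686000\sqrt2\;\I_3^{15/2}} .
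\end{gather*}
\end{itemize}
\end{Teo}

\begin{Rem}\label{misprint}
(1) In the statement of the theorem in the arXiv version of \cite{Sor}, the series for $\alpha$ is written with $\alpha_n/n!$ in place of $\alpha_n$. This is a misprint: the proof given there has no factorials, and the disc confirms this (see \S\ref{disc}). With factorials, the above $\alpha_2$ and $\alpha_3$ must be multiplied by $2$ and $6$.

(2) The expansions are proved to all orders and for all small $\omega$ and $c+\ell_0$, whether or not a corresponding caustic exists.
\end{Rem}

The proof rests on three observations. First, an approximate solution of the discrete Hamilton--Jacobi equation bounds $\beta$ from both sides, so no invariant curve has to exist. Second, in Lazutkin's parameter this solution is constant to leading order, and its corrections are obtained by minimizing a function of one variable. Third, in the same parameter the chords, suitably rescaled, solve an equation $Q'''=KQ'+MQ$, so their Taylor series come from a linear recursion.

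The individual tools are classical. Comparison with subsolutions is the basic device of weak KAM theory (see \cite{Zav} for twist maps). Describing a plane curve by a third order equation is standard in projective differential geometry \cite{OT}. Lemma~\ref{pert} is a case of Wigner's ``$2n+1$ rule'' in perturbation theory. The parameter is Lazutkin's \cite{Laz}, and arc minus chord is used as a generating function in this parameter in \cite{Zh}. The work closest to \S\ref{chords} is that of Czudek, De Simoi, Gad and Poon \cite{CDGP}. For a different purpose, they expand the tangent of the angle between chord and boundary to fourth order in Lazutkin's parameter, as a quotient of two series; the function $\mu$ used below occurs in their formulae. Our contribution is a combination of these tools that reaches order nine in a few pages.

Section~\ref{proof} contains the proof. Section~\ref{examples}, which the proof does not use, tests the result on discs and ellipses.

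\section{Proof of Theorem \ref{main}}\label{proof}

There are five steps:
\begin{itemize}
\item[\S\ref{comparison} -] reduce $\alpha$ and $\beta$ to the integrals of a sequence of functions $U_j$;
\item[\S\ref{correctors} -] express $U_1,U_2,U_3$ through the Taylor coefficients of the generating function;
\item[\S\ref{chords} -] compute these coefficients;
\item[\S\ref{curvature} -] identify the integrals of $U_1,U_2,U_3$ with multiples of $\I_5,\I_7,\I_9$;
\item[\S\ref{end} -] read off the coefficients of $\beta$ and $\alpha$.
\end{itemize}

Let $\gamma(x)$ be the positively oriented parametrization of $\partial\Omega$ with $dx=k^{2/3}ds$. Its period is $\I_3$. A prime on a function of $x$ denotes $d/dx$, and $\oint$ is the integral in $x$ over a period. For periodic functions, $f\equiv g$ means $\oint f=\oint g$; thus $fg'\equiv-f'g$. All remainders are uniform in the base point.

For $0\le y-x\le\I_3$, let
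\[
D(x,y)=s(y)-s(x)-|\gamma(y)-\gamma(x)|
\]
be the difference between arc and chord. By subsection 1.1, the least average of $D$ along configurations of rotation number $\omega$ is
\[
\tilde\beta(\omega):=\beta(\omega)+\ell_0\,\omega .
\]
Write $D(m-\tau,m+\tau)=\tau^3d(m,\tau)$. The identity
\[
D(m-\tau,m+\tau)=\tau\int_{-1}^1|\gamma'(m+\tau u)|\,du-\tau\Big|\int_{-1}^1\gamma'(m+\tau u)\,du\Big|
\]
shows that the left side extends to a smooth odd function of $\tau$ near $0$. A short arc of length $l$ exceeds its chord by $k^2l^3/24+O(l^4)$, and here $l\sim2\tau k^{-2/3}$. Hence $d$ is smooth and even in $\tau$ near $0$, and
\begin{equation}\label{d}
d(m,\tau)=\tfrac13+a_1(m)\tau^2+a_2(m)\tau^4+a_3(m)\tau^6+O(\tau^8).
\end{equation}
Since $d$ is continuous and positive for $0\le2\tau\le\I_3$, it is bounded below there by some $d_0>0$.

\subsection{A comparison argument}\label{comparison}

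\begin{Prop}\label{HJ}
There are smooth periodic functions $U_0=1,U_1,U_2,\dots$ with the following property. Fix $n$, and set $U=\sum_{j=0}^n\lambda^{2j}U_j$ and $t(\lambda)=\frac{\lambda^2}2\oint U$. Then, for a small $\lambda_0>0$,
\begin{align}
\alpha\big(-\ell_0+t(\lambda)\big)&=\tfrac23\lambda^3+O(\lambda^{2n+5})&&(\lambda\to0^+),\label{alpha}\\
\tilde\beta(\omega)&=\max_{0\le\lambda\le\lambda_0}\big[\omega\,t(\lambda)-\tfrac23\lambda^3\big]+O(\omega^{2n+5})&&(\omega\to0^+).\label{beta}
\end{align}
\end{Prop}

\begin{proof}
Consider
\[
\Phi(x,y)=D(x,y)+\tfrac23\lambda^3-\frac{\lambda^2}{2}\int_x^yU .
\]
For $Y>0$ we have $\Phi(m-\lambda Y,m+\lambda Y)=\lambda^3Y\,G(m,Y,\lambda)$, where
\begin{equation}\label{G}
G=\frac{2}{3Y}+Y^2d(m,\lambda Y)-\frac12\int_{-1}^1U(m+\lambda Yu)\,du .
\end{equation}
Fix $R\ge2$ with $d_0R^2\ge\frac43$. For small $\lambda$ we have $U\le\frac43$, so $G\ge0$ whenever $Y\le\frac12$ or $Y\ge R$.

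For $Y\in[\frac12,R]$, the function $G$ is smooth and even in $\lambda$. At $\lambda=0$ it equals $\frac2{3Y}+\frac{Y^2}3-1$, which has positive second derivative and minimum $0$ at $Y=1$. By the implicit function theorem, the minimum point $Y(m,\lambda)=1+O(\lambda^2)$ and the minimum value $g(m,\lambda)$ of $G$ on $[\frac12,R]$ are smooth and even in $\lambda$.

Adding $\lambda^{2j}U_j$ to $U$ changes $G$, and hence $g$, by $-\lambda^{2j}U_j(m)+O(\lambda^{2j+2})$. We can therefore choose $U_1,U_2,\dots$ one after another so that, for every $n$,
\begin{equation}\label{g}
g(m,\lambda)=O(\lambda^{2n+2}).
\end{equation}
With this choice there is a constant $C$ such that $\Phi\ge-C\lambda^{2n+5}$ everywhere, and $\Phi\le C\lambda^{2n+5}$ on the graph of the map
\[
f_\lambda:\ m-\lambda Y(m,\lambda)\longmapsto m+\lambda Y(m,\lambda).
\]
For small $\lambda$, this map is the lift of a circle diffeomorphism which depends continuously on $\lambda$. Its rotation number $\omega_\lambda=2\lambda/\I_3+O(\lambda^3)$ is thus continuous in $\lambda$.

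Along a configuration of rotation number $\omega$, the average of $\frac{\lambda^2}2\int_{x_i}^{x_{i+1}}U$ is $\omega\,t(\lambda)$. Averaging $\Phi$ along a minimal configuration, and then along an orbit of $f_\lambda$, we get
\begin{align*}
\tilde\beta(\omega)&\ge\omega\,t(\lambda)-\tfrac23\lambda^3-C\lambda^{2n+5}\qquad\text{for all }\omega,\\
\tilde\beta(\omega_\lambda)&\le\omega_\lambda\,t(\lambda)-\tfrac23\lambda^3+C\lambda^{2n+5}.
\end{align*}
Since $\alpha(-\ell_0+t)=\sup_\omega[\omega t-\tilde\beta(\omega)]$, this proves \eqref{alpha}.

Every small $\omega>0$ equals $\omega_\lambda$ for some $\lambda=O(\omega)$, which gives the upper bound in \eqref{beta}. A maximizer in \eqref{beta} satisfies $\frac23\lambda^3\le\omega\,t(\lambda)$, so it is $O(\omega)$ as well. Inserting it in the first inequality gives the lower bound.
\end{proof}

\subsection{The functions $U_1$, $U_2$, $U_3$}\label{correctors}

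The next lemma will be used twice. In it, primes denote $d/dY$.

\begin{Lem}\label{pert}
Let $F(Y,\lambda)=F_0+\lambda^2F_1+\lambda^4F_2+\lambda^6F_3+O(\lambda^8)$ be smooth and even in $\lambda$, with $F_0'(1)=0$ and $F_0''(1)=2$. Put $\eta=-F_1'(1)/2$. Then the minimum of $F$ near $Y=1$ is
\[
F_0+\lambda^2F_1+\lambda^4(F_2-\eta^2)
+\lambda^6\big(F_3+\eta F_2'+\tfrac12\eta^2F_1''+\tfrac16\eta^3F_0'''\big)+O(\lambda^8),
\]
where all functions are evaluated at $Y=1$.
\end{Lem}

\begin{proof}
The minimum point is $1+\eta\lambda^2+O(\lambda^4)$. As it is a critical point, the minimum differs from $F(1+\eta\lambda^2,\lambda)$ by $O(\lambda^8)$. Now expand.
\end{proof}

Apply the lemma to $G$, with $n=3$. By \eqref{d} and \eqref{G},
\begin{align*}
F_0&=\tfrac2{3Y}+\tfrac{Y^2}3-1, & F_2&=a_2Y^6-U_2-\tfrac16Y^2U_1'',\\
F_1&=a_1Y^4-U_1, & F_3&=a_3Y^8-U_3-\tfrac16Y^2U_2''-\tfrac1{120}Y^4U_1''''.
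\end{align*}
Here $\eta=-2a_1$ and $F_0'''(1)=-4$. So \eqref{g} gives
\begin{equation}\label{U}
\begin{gathered}
U_1=a_1,\qquad U_2\equiv a_2-4a_1^2,\\
U_3\equiv a_3-2a_1\big(6a_2-\tfrac13a_1''\big)+24a_1^3+\tfrac{16}3a_1^3
\equiv a_3-12a_1a_2-\tfrac23a_1'^2+\tfrac{88}3a_1^3 .
\end{gathered}
\end{equation}
Notice that $a_3$ enters only through its integral.

\subsection{The differential equation of the chords}\label{chords}

Set
\[
v=k^{1/3},\qquad z=v^2,\qquad p=v'/v,\qquad \mu=v''/v=p'+p^2,
\]
\[
K=\mu-z,\qquad M=\mu'+\tfrac12z'=K'+\tfrac32z'.
\]
The unit tangent $\bt$ and the inner normal $\bn$ satisfy $\gamma'=\bt/z$, $\bt'=v\bn$ and $\bn'=-v\bt$. Fix $x_0$ and let $Q=v\,(\gamma-\gamma(x_0))$. Then
\[
Q'=pQ+\bt/v,\qquad Q''=\mu Q+\bn,\qquad \bn'=-z\,(Q'-pQ).
\]
Since $z'=2pz$, it follows that
\[
Q'''=KQ'+MQ .
\]
Therefore $Q^{(n)}=A_nQ''+B_nQ'+C_nQ$, with coefficients independent of $x_0$ given by
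\[
A_{n+1}=A_n'+B_n,\qquad B_{n+1}=B_n'+C_n+KA_n,\qquad C_{n+1}=C_n'+MA_n .
\]
Starting from $(A_2,B_2,C_2)=(1,0,0)$, we find
\begin{gather*}
(A_3,B_3,C_3)=(0,K,M),\qquad (A_4,B_4,C_4)=(K,\,K'+M,\,M'),\\
A_5=2K'+M,\qquad B_5=K''+2M'+K^2,\qquad A_6=3K''+3M'+K^2 .
\end{gather*}
Beyond this point only integrals are needed, and the recursion gives
\[
A_8\equiv B_7\equiv MA_5+KA_6\equiv K^3-3K'^2-K'M+M^2 .
\]

At $x_0$ we have $Q=0$, $Q'=\bt/v$ and $Q''=\bn$. By Taylor's formula, $Q(x_0+2\tau)=A\,\bn+B\,\bt/v$, with the frame taken at $x_0$ and
\begin{align*}
\frac{A}{2\tau^2}&=1+\tfrac13A_4\tau^2+\tfrac2{15}A_5\tau^3+\tfrac2{45}A_6\tau^4+\tfrac4{315}A_7\tau^5+\tfrac1{315}A_8\tau^6+O(\tau^7),\\
\frac{B}{2\tau}&=1+\tfrac23B_3\tau^2+\tfrac13B_4\tau^3+\tfrac2{15}B_5\tau^4+\tfrac2{45}B_6\tau^5+\tfrac4{315}B_7\tau^6+O(\tau^7).
\end{align*}
The angle $\theta$ at $\gamma(x_0)$ of the chord ending at $\gamma(x_0+2\tau)$ satisfies $\tan\theta=v\xi$, where
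\[
\xi=A/B=\tau\,(1+\xi_2\tau^2+\xi_3\tau^3+\cdots).
\]
Dividing the two series, we obtain
\[
\xi_2=-\tfrac13K,\qquad \xi_3=-\tfrac1{15}(K'+3M),\qquad \xi_4=\tfrac2{15}(K^2-M'),
\]
\begin{align*}
\xi_6&=\tfrac1{315}(A_8-4B_7)-\tfrac23B_3\xi_4-\tfrac13B_4\xi_3-\tfrac2{15}B_5\xi_2\\
&\equiv\tfrac1{315}\big(-17K^3+2K'^2-25K'M+18M^2\big).
\end{align*}

By \eqref{gen}, at $(x,y)=(x_0,x_0+2\tau)$,
\begin{align*}
-2\,\partial_xD=\frac{2(1-\cos\theta)}{z}
&=\xi^2-\tfrac34z\xi^4+\tfrac58z^2\xi^6-\tfrac{35}{64}z^3\xi^8+O(\xi^{10})\\
&=:\tau^2\,(1+J_2\tau^2+J_3\tau^3+\cdots).
\end{align*}
The even coefficients are
\begin{align*}
J_2&=2\xi_2-\tfrac34z=-\tfrac1{12}(8K+9z),\\
J_4&=2\xi_4+\xi_2^2-3z\xi_2+\tfrac58z^2=\tfrac{17}{45}K^2+Kz+\tfrac58z^2-\tfrac4{15}M',\\
J_6&=2\xi_6+2\xi_2\xi_4+\xi_3^2-z\big(3\xi_4+\tfrac92\xi_2^2\big)+\tfrac{15}4z^2\xi_2-\tfrac{35}{64}z^3\\
&\equiv-\tfrac{62}{315}K^3-\tfrac9{10}K^2z-\tfrac54Kz^2-\tfrac{35}{64}z^3\\
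&\qquad+\tfrac1{1575}\big(27K'^2-348K'M+243M^2-630z'M\big).
\end{align*}
As $M=K'+\frac32z'$, the last line equals $-\frac1{2100}(104K'^2+564K'z'+531z'^2)$.

On the other hand, $-2\,\partial_xD$ is $(\partial_\tau-\partial_m)(\tau^3d)$ evaluated at $m=x_0+\tau$. Comparing with \eqref{d}, we get
\[
J_2=5a_1,\qquad J_4=7a_2+\tfrac32a_1'',\qquad J_6\equiv9a_3 .
\]
Hence \eqref{U} becomes
\begin{align}
U_1&=a_1=-\tfrac1{60}(8K+9z),\label{U1}\\
U_2&\equiv\tfrac17J_4-4a_1^2\equiv-\tfrac1{1400}\big(24K^2+24Kz+z^2\big),\label{U2}\\
U_3&\equiv\tfrac19J_6-\tfrac{12}7a_1J_4-\tfrac{68}{21}a_1'^2+\tfrac{88}3a_1^3 .\notag
\end{align}
The table lists the four terms of $U_3$, multiplied by $4536000$. In the second row we have used $a_1M'\equiv-a_1'M$.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|rrrrrrr}
 & $K^3$ & $K^2z$ & $Kz^2$ & $z^3$ & $K'^2$ & $K'z'$ & $z'^2$\\ \hline
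$\frac19J_6$ & $-99200$ & $-453600$ & $-630000$ & $-275625$ & $-24960$ & $-135360$ & $-127440$\\
$-\frac{12}7a_1J_4$ & $391680$ & $1477440$ & $1814400$ & $729000$ & $276480$ & $725760$ & $466560$\\
$-\frac{68}{21}a_1'^2$ & & & & & $-261120$ & $-587520$ & $-330480$\\
$\frac{88}3a_1^3$ & $-315392$ & $-1064448$ & $-1197504$ & $-449064$ & & & \\ \hline
sum & $-22912$ & $-40608$ & $-13104$ & $4311$ & $-9600$ & $2880$ & $8640$
\end{tabular}
\end{center}
Substituting $K=\mu-z$ in the last row gives
\begin{equation}\label{U3}
\begin{aligned}
-4536000\,U_3\equiv{}&22912\mu^3-28128\mu^2z+624\mu z^2+281z^3\\
&+9600\mu'^2-22080\mu'z'+3840z'^2 .
\end{aligned}
\end{equation}

\subsection{Back to the curvature}\label{curvature}

\begin{Prop}\label{ident}
We have
\[
\oint U_1=-\frac{\I_5}{540},\qquad \oint U_2=-\frac{\I_7}{12600},\qquad \oint U_3=-\frac{4\,\I_9}{405}.
\]
\end{Prop}

\begin{proof}
We write both sides in terms of $z$, $p$, $q=p'$ and $r=p''$. Since $z'=2pz$, integration by parts gives
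\begin{gather*}
q\equiv p^2q\equiv p^4q\equiv0,\qquad p^3r\equiv-3p^2q^2,\qquad pqr\equiv-\tfrac12q^3,\\
zq\equiv-2zp^2,\quad z^2q\equiv-4z^2p^2,\quad zp^2q\equiv-\tfrac23zp^4,\quad zpr\equiv-zq^2-2zp^2q .
\end{gather*}
From $k=v^3$ and $d/ds=z\,d/dx$ we get
\[
\dot k=3v^5p,\qquad \ddot k=3v^7P,\qquad \dddot k=3v^9S,
\]
where $P=5p^2+q$ and $S=35p^3+17pq+r$. Since $ds=dx/z$,
\begin{align*}
\I_5&=\oint(9z+72p^2),\\
\I_7&=\oint\big(9z^2+216zp^2+216P^2-3888p^2P+14256p^4\big)\\
&=9\oint\big(z^2+24(zp^2+q^2+p^4)\big).
\end{align*}
Now $8K+9z=8\mu+z\equiv8p^2+z$, and
\[
K^2+Kz=\mu^2-\mu z\equiv p^4+q^2+zp^2 .
\]
So the first two identities follow from \eqref{U1} and \eqref{U2}.

The same substitution turns the integrand of $\I_9$ into $\frac{281}{44800}z^3+\frac{843}{2800}z^2p^2$ plus the following three expressions:
\begin{gather*}
\tfrac{z}{1400}\big(501P^2-9018p^2P+30186p^4\big)\equiv\tfrac{z}{1400}\big(501q^2+293p^4\big),\\[3pt]
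\tfrac3{14}S\big(S-60pP+270p^3\big)\equiv\tfrac3{14}\big(r^2+13q^3-851p^2q^2+175p^6\big),\\[3pt]
\begin{aligned}
&\tfrac1{175}\big(-473P^3+39426p^2P^2-290979p^4P+521897p^6\big)\\
&\hspace{45mm}\equiv\tfrac1{175}\big(-473q^3+32331p^2q^2-6473p^6\big).
\end{aligned}
\end{gather*}
Adding up,
\begin{equation}\label{I9}
\begin{aligned}
44800\,\I_9=\oint\big[\,&281z^3+13488z^2p^2+16032zq^2+9376zp^4\\
&+128\,(75r^2+29q^3+837p^2q^2+179p^6)\big].
\end{aligned}
\end{equation}
Finally, $\mu=p^2+q$ gives
\begin{align*}
\mu^3&\equiv p^6+3p^2q^2+q^3, & \mu^2z&\equiv zq^2-\tfrac13zp^4, & \mu z^2&\equiv-3z^2p^2,\\
\mu'^2&\equiv r^2-2q^3+4p^2q^2, & \mu'z'&\equiv-2zq^2, & z'^2&=4z^2p^2 .
\end{align*}
These relations turn the right side of \eqref{U3} into the integrand of \eqref{I9}. Since $44800/4536000=4/405$, the third identity follows.
\end{proof}

\subsection{End of the proof}\label{end}

Put $u_j=-\I_3^{-1}\oint U_j$ for $j\ge1$. Then
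\[
t(\lambda)=\tfrac12\I_3\,\lambda^2\,\psi(\lambda^2),\qquad \psi(\varepsilon)=1-u_1\varepsilon-\dots-u_n\varepsilon^n,
\]
and by Proposition \ref{ident},
\begin{equation}\label{u}
u_1=\frac{\I_5}{540\,\I_3},\qquad u_2=\frac{\I_7}{12600\,\I_3},\qquad u_3=\frac{4\,\I_9}{405\,\I_3}.
\end{equation}

Let $\nu=\I_3\omega/2$ and write $\lambda=\nu Y$ in \eqref{beta}. We saw that the maximizing $Y$ stays bounded. So, with $Y$ ranging over a fixed large interval $[0,R']$,
\[
\tilde\beta(\omega)=-\nu^3\min_Y\Big[\tfrac23Y^3-Y^2+\sum_{j=1}^nu_j\nu^{2j}Y^{2j+2}\Big]+O(\nu^{2n+5}).
\]
At $\nu=0$ the bracket has a unique minimum point, $Y=1$, which is nondegenerate. Hence the minimum is a smooth even function of $\nu$ near $0$. As $n$ is arbitrary, $\beta$ has an asymptotic expansion to all orders, and it contains only odd powers of $\omega$. Lemma \ref{pert}, with $\eta=-2u_1$ and $F_0'''=4$, gives
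\begin{equation}\label{betafinal}
\begin{aligned}
\beta(\omega)={}&-\ell_0\omega+\tfrac13\nu^3-u_1\nu^5+(4u_1^2-u_2)\,\nu^7\\
&-\big(u_3-12u_1u_2+\tfrac{56}3u_1^3\big)\nu^9+O(\nu^{11}).
\end{aligned}
\end{equation}

For $\alpha$, let $\sigma=2(c+\ell_0)/\I_3$. The equation $c=-\ell_0+t(\lambda)$ reads $\sigma=\lambda^2\psi(\lambda^2)$, and it determines $\lambda^2$ as a smooth function of $\sigma$ near $0$. So \eqref{alpha} shows that $\sigma^{-3/2}\alpha(c)$ has an asymptotic expansion to all orders in $\sigma$. By Lagrange inversion, the coefficient of $\sigma^{j+3/2}$ in $\frac23\lambda^3$ is $\frac2{2j+3}$ times the coefficient of $\varepsilon^j$ in $\psi(\varepsilon)^{-j-3/2}$. Thus
\begin{equation}\label{alphafinal}
\begin{aligned}
\sigma^{-3/2}\alpha(c)={}&\tfrac23+u_1\sigma+\big(u_2+\tfrac94u_1^2\big)\sigma^2\\
&+\big(u_3+\tfrac{11}2u_1u_2+\tfrac{143}{24}u_1^3\big)\sigma^3+O(\sigma^4).
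\end{aligned}
\end{equation}
Inserting \eqref{u} and the definitions of $\nu$ and $\sigma$ in \eqref{betafinal} and \eqref{alphafinal}, we obtain the coefficients listed in Theorem \ref{main}. \qed

\section{Some examples}\label{examples}

\subsection{Billiard in a disc}\label{disc}

For the unit disc, $\I_3=2\pi$, $\nu=\pi\omega$ and
\[
u_1=\tfrac1{60},\qquad u_2=\tfrac1{1400},\qquad u_3=\tfrac{281}{4536000}.
\]
Formula \eqref{betafinal} becomes
\[
\beta(\omega)=-2\nu+\tfrac1{3}\nu^3-\tfrac1{60}\nu^5+\tfrac1{2520}\nu^7-\tfrac1{181440}\nu^9+O(\nu^{11}),
\]
in agreement with the exact value $\beta(\omega)=-2\sin\pi\omega$. The Legendre transform of the latter satisfies $d\alpha/d\sigma=2\arcsin(\sqrt\sigma/2)$, whence
\[
\sigma^{-3/2}\alpha=\tfrac23+\tfrac1{60}\sigma+\tfrac3{2240}\sigma^2+\tfrac5{32256}\sigma^3+O(\sigma^4).
\]
This is \eqref{alphafinal}, and it confirms the normalization in Remark \ref{misprint}.

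\subsection{Billiard in an ellipse}

Let $\varphi$ be the angle of the normal, so that $d\varphi=v\,dx$ and $2\mu=d^2z/d\varphi^2$. For an ellipse with semi-axes $a$ and $b$, the function $(ab)^{2/3}v$ is the support function $(a^2\cos^2\varphi+b^2\sin^2\varphi)^{1/2}$. It follows that $\oint z=(ab)^{-2/3}\ell_0$, and that $\mu+2z$ is constant, equal to $(a^2+b^2)(ab)^{-4/3}$. Hence
\[
\I_5=9\oint(8\mu+z)=\frac{72\,(a^2+b^2)}{(ab)^{4/3}}\,\I_3-\frac{135}{(ab)^{2/3}}\,\ell_0 ,
\]
which agrees with the value found through elliptic integrals in \cite[Section 3.2]{Sor}.

\end{document}
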